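\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\s}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Structural Stability of Filippov Systems in All Dimensions]{Structural Stability of Filippov Systems in All Dimensions: Unilateral Tangencies of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize local structural stability of Filippov systems, in every dimension, at all points where at least one of the two vector fields is transverse to the switching manifold. A tangency of any order is stable exactly when it satisfies Vishik's nondegeneracy condition, and then the whole system, sliding motion included, is topologically equivalent to an explicit polynomial normal form. Hence local stability is open and dense in a class that contains the relay systems of relative degree one. We also prove, in every dimension, that semi-local stability is generic at sliding regions whose only limit sets are sinks and sources. In general the equivalences cannot be differentiable. We construct them by making time complex and applying the measurable Riemann mapping theorem.
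\end{abstract}

\maketitle

\section{Introduction}

A Filippov system $Z=(X,Y)$ follows a vector field $X$ on one side of a hypersurface $\s$ and a vector field $Y$ on the other, and it slides along $\s$ where the two fields oppose each other \cite{F}. Such systems describe relay control and dry friction, usually with many state variables. Any theory of their structural stability has to begin by deciding which singularities on $\s$ are stable and what they look like.

In dimension $2$ this is well understood \cite{F,BPS,KRG,GST}. In dimension $3$ the generic tangencies are the fold-regular, cusp-regular and fold-fold points. The first two are stable, while an open set of fold-fold points is not \cite{T}. Gomide and Teixeira studied these singularities in \cite{GT1}. In \cite{GT2} they introduced semi-local stability, along a whole sliding region, and remarked that in higher dimension even the local problem is poorly understood. Since then, Euz\'ebio, Teixeira and Tonon \cite{ETT} have considered generic one-parameter families in $\R^3$ with one field transverse to $\s$, where the swallowtail appears. In arbitrary dimension, the leading order dynamics at a fold-fold point is described in \cite{CJ}; see \cite{CBHJ} for a survey. We know of no stability theorem for tangencies of arbitrary order.

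For a \emph{single} vector field near the boundary of a manifold, Vishik \cite{V} found smooth normal forms for the generic tangencies of every order (see also \cite{CMN,Pe,K}). They do not settle the problem for Filippov systems, since $X$ and the sliding vector field must be normalized by the same map. Near a tangency of high order a trajectory slides, takes off, grazes $\s$, lands and slides again, several times and on very different scales. The direction in which $Y$ pushes it changes from one sliding segment to the next. This destroys smooth equivalence (Remark \ref{nonsmooth}), and one might expect it to create topological moduli.

We prove that it does not. Vishik's list is also the topological classification of the stable tangencies of Filippov systems at which one field is transverse to $\s$, in all dimensions and for all orders. We then pass from points to whole sliding regions, under a hypothesis on the sliding flow. Points where both fields are tangent to $\s$ are not treated, and the global problem raised in \cite{GT2} remains open.

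The idea of the proof is to encode all the trajectories that merge into a given one by a function of one real variable. This function is not smooth, but it has a natural quasiregular extension to $\C$, and so it becomes a polynomial after a quasiconformal change of variable. The use of the Ahlfors--Bers theorem \cite{AB} to recover a polynomial is modelled on the straightening theorem of Douady and Hubbard \cite{DH}. Our first estimate is a form of the stability of merge trees \cite{MBW}. The main point is that the resulting straightening map is injective.

Section 2 collects the background and Section 3 discusses the equivalences. The results are stated in Section 4. Section 5 contains the straightening construction, and Sections 6, 7 and 8 prove the three theorems. Section 9 lists what remains to be done.

\section{Preliminaries}

\subsection{Filippov Systems}

Let $M=\R^n$, $n\geq3$, and let $f:M\to\R$ be a smooth function with regular value $0$ such that $\s=f^{-1}(0)$ is compact. Put $M^\pm=\{\pm f\geq0\}$. Let $\Omega$ be the space of pairs $Z=(X,Y)$ of $C^\infty$ vector fields on a fixed compact neighborhood of $\s$, with the $C^\infty$ topology. The system follows $X$ in $M^+$ and $Y$ in $M^-$.

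We write $X^jf$ for the iterated Lie derivatives. The manifold $\s$ is the union of the \textbf{tangency sets} $S_X=\{Xf=0\}$ and $S_Y=\{Yf=0\}$, the \textbf{crossing region} $\s^c=\{Xf\cdot Yf>0\}$ and the \textbf{sliding region} $\s^s=\{Xf\cdot Yf<0\}$.

\begin{defn}
A point of $\s$ is \textbf{unilateral} if it does not belong to $S_X\cap S_Y$. The open set of systems for which every point of $\s$ is unilateral is denoted by $\Omega_u$.
\end{defn}

Near each unilateral point of $\s\setminus\s^c$, the \textbf{sliding vector field}
\begin{equation}\label{FZ}
F_Z=\frac{Yf\,X-Xf\,Y}{Yf-Xf}=X+\frac{Xf}{Yf-Xf}\,(X-Y)
\end{equation}
is a smooth vector field on $\s$. If we add to both $X$ and $Y$ a field $V$ tangent to $\s$, the regions do not change and $F_Z$ becomes $F_Z+V$. Thus every perturbation of $F_Z$ comes from a perturbation of $Z$.

An \textbf{$X$-arc} is a nontrivial oriented compact piece of an orbit of $X$ contained in $M^+$. In the same way we define \textbf{$Y$-arcs}, in $M^-$, and \textbf{sliding arcs}, which are pieces of orbits of $F_Z$ in $\s\setminus\s^c$. The trajectories of $Z$ are concatenations of arcs.

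By reversing time and replacing $(X,Y,f)$ with $(Y,X,-f)$ if necessary, we may always assume at a unilateral tangency $p$ that $Xf(p)=0<Yf(p)$.

\subsection{Tangential Singularities}

\begin{defn}
Let $0\leq k\leq n-1$ and $\sigma=\pm1$. A point $p\in\s$ is a \textbf{simple point of $X$ of type $(k,\sigma)$} if
\[
Xf(p)=\dots=X^kf(p)=0,\qquad \sgn X^{k+1}f(p)=\sigma,
\]
and $df,dXf,\dots,dX^kf$ are linearly independent at $p$. If $k\geq1$ we call $p$ a \textbf{simple tangency of order $k$}. Simple tangencies of $Y$ are defined likewise.
\end{defn}

The orders $1,2,3$ are the fold, the cusp and the swallowtail.

\begin{defn}
A unilateral point is \textbf{elementary} if it is a crossing point, a point of $\s^s$ where $F_Z$ is nonzero or has a hyperbolic zero, or a simple tangency.
\end{defn}

The next fact is a standard consequence of the transversality theorem; see \cite{V} for the tangencies.

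\begin{prop}\label{generic}
Let $K\subset\s$ be compact. Among the systems for which all points of $K$ are unilateral, those for which they are all elementary form an open and dense set.
\end{prop}

We need Vishik's normal form together with some information on how it depends on $X$.

\begin{lem}\label{chart}
Let $p$ be a simple tangency of $X$ of type $(k,\sigma)$. Every $X'$ close to $X$ has a smooth chart $(t,s,b)\in\R\times\R\times\R^{n-2}$, on a fixed neighborhood of $p$, in which
\[
X'=\p_t,\qquad M^+=\Big\{s\geq-\sigma t^{k+1}+\sum_{i=1}^{k-1}b_it^i\Big\}.
\]
The chart of $X$ is centered at $p$. The chart depends continuously on $X'$, and only on its restriction to a prescribed neighborhood of $p$. Moreover, for every neighborhood $W$ of $p$ there is a neighborhood $B$ of $p$ with the following property: if $X^1,X^2$ are close to $X$ and agree outside $B$, then their charts agree near every point of $\s\setminus W$.
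\end{lem}

\begin{proof}
Take flow box coordinates $(t,\xi)$ for $X'$, based on a fixed transversal through $p$. By Mather's division theorem \cite{Ma}, \cite[Ch.~IV]{GG},
\[
f=q(t,\xi,u)\Big(t^{k+1}+\sum_{i=0}^ku_it^i\Big)+\sum_{i=0}^kr_i(\xi,u)t^i,
\]
where $q$ and the $r_i$ are obtained from $f$ by continuous linear operators that act on the variable $t$ only. As in the usual proof of the preparation theorem, the implicit function theorem solves $r=0$ for $u=u(\xi)$, and then $q\neq0$. Translate $t$ so as to remove the term $t^k$. By simplicity, the remaining $k$ coefficients have independent differentials. Up to sign they are $s,b_1,\dots,b_{k-1}$, and we complete them with some of the $\xi_i$.

This construction is continuous in $X'$, and the values of the chart on an orbit depend only on that parametrized orbit. The orbit of $X$ through $p$ meets $\s$ locally only at $p$. Hence, if $B$ is a small closed ball, the orbits that meet $B$ meet $\s$ only in $W$. The other orbits are the same for $X^1$ and $X^2$.
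\end{proof}

\subsection{Quasiconformal Maps}

We use the following classical facts \cite{AB}, \cite[Ch.~3 and 5]{AIM}. Let $\mu$ be measurable, supported in $\{|\zeta|\leq4\}$, with $\|\mu\|_\infty\leq1/2$.
\begin{itemize}
\item[(Q1)] There is a unique quasiconformal homeomorphism $\varphi^\mu$ of $\C$ with $\bar\p\varphi^\mu=\mu\,\p\varphi^\mu$ and $\varphi^\mu(\zeta)=\zeta+O(1/\zeta)$ at infinity. These maps form a compact family.
\item[(Q2)] Every locally Lipschitz solution of $\bar\p G=\mu\,\p G$ on $\C$ is the composition of $\varphi^\mu$ with an entire function.
\item[(Q3)] $\sup_\C|\varphi^\mu-\varphi^{\wt\mu}|\leq C\|\mu-\wt\mu\|_\infty$, with an absolute constant $C$.
\end{itemize}

\section{Topological Equivalences}

\begin{defn}
An \textbf{equivalence} between $Z$ and $Z'$ is a homeomorphism $h:O\to O'$ between open subsets of $M$ that preserves $M^+$ and $M^-$, such that $h$ and $h^{-1}$ carry $X$-arcs, $Y$-arcs and sliding arcs to arcs of the same kind, preserving orientation.

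The system $Z$ is \textbf{locally structurally stable} at $p\in\s$ if there is a neighborhood $O$ of $p$ such that every $Z'$ close to $Z$ admits an equivalence $h:O\to h(O)$ from $Z$ to $Z'$, with $h$ tending uniformly to the inclusion as $Z'\to Z$.
\end{defn}

Following \cite{GT2}, a \textbf{$\s$-block} of $Z$ is a connected component $U$ of $\s\setminus\s^c$. If all tangencies in $U$ are unilateral and simple, then $U$ is a compact manifold with boundary, and every $Z'$ close to $Z$ has a unique block $U'$ close to $U$. In this case $Z$ is \textbf{semi-locally structurally stable} at $U$ if, for each such $Z'$, there is an equivalence from a neighborhood of $U$ in $M$ onto a neighborhood of $U'$.

Away from the tangencies, an equivalence only has to be built on $\s$.

\begin{lem}\label{extend}
Let $K\subset\s$ be compact and let $h$ be a homeomorphism from a neighborhood of $K$ in $\s$ onto an open subset of $\s$, which preserves the signs of $Xf$ and $Yf$ and the sliding arcs. Suppose that $h$ extends to a homeomorphism preserving $X$-arcs on a neighborhood of $K\cap S_X$ in $M^+$, and likewise for $Y$ in $M^-$. Then $h$ extends to an equivalence near $K$.
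\end{lem}

\begin{proof}
Near a point of $\s\setminus S_X$, each point of $M^+$ is uniquely $X_u(q)$, where $X_u$ is the flow, $q\in\s$ and $u$ is small. There the given extension, where defined, has the form $X_u(q)\mapsto X'_{\phi(q,u)}(h(q))$ with $\phi(q,\cdot)$ increasing. Replace $\phi$ by $\chi(q)\phi+(1-\chi(q))u$, where $\chi$ is a cutoff equal to $1$ near $K\cap S_X$. Do the same in $M^-$. The resulting map is a local equivalence at each point of $K$ and is injective on $K$, so it is an equivalence near $K$.
\end{proof}

\begin{lem}\label{type}
The type of a simple point of $X$ is invariant under local homeomorphisms of $M^+$ that preserve $\s$ and the $X$-arcs.
\end{lem}

\begin{proof}
An $X$-arc starts at $p$ if and only if $\sigma=1$, and one ends at $p$ if and only if $\sigma=(-1)^{k+1}$. So $\sigma$ and the parity of $k$ are invariant. Next consider the largest number of interior points on $\s$ that an $X$-arc arbitrarily close to $p$ can have. Such points are zeros of even order of the polynomial in Lemma \ref{chart}. So this number is $k/2$ for $k$ even and $(k+\sigma)/2$ for $k$ odd, and it determines $k$.
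\end{proof}

\section{Main Goal and Statement of the Main Results}

Our goal is to decide which unilateral points are stable, to list their topological types, and to assemble these local pictures along a $\s$-block. For $1\leq k\leq n-1$ and $\sigma=\pm1$, consider the system
\[
N_{k,\sigma}:\qquad f=x_1,\qquad X=(x_2,\dots,x_{k+1},\sigma,0,\dots,0),\qquad Y=(1,0,\dots,0).
\]

\begin{thmA}[Normal Forms]
Let $p$ be a simple tangency of $X$ of type $(k,\sigma)$, and let $Yf(p)>0$. Then the germ of $Z$ at $p$ is equivalent to the germ of $N_{k,\sigma}$ at the origin, and $Z$ is locally structurally stable at $p$. No two of these $2(n-1)$ normal forms are equivalent.
\end{thmA}

\begin{thmB}[Classification of the Stable Unilateral Points]
A system is locally structurally stable at a unilateral point if and only if the point is elementary. The systems that are locally structurally stable at every point of $\s$ form an open and dense subset of $\Omega_u$.
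\end{thmB}

The class $\Omega_u$ contains all relay systems $X=V-W$, $Y=V+W$ with $W$ transverse to $\s$. It also contains every system for which forward uniqueness of solutions is robust. Indeed, a point of $S_X\cap S_Y$ can be perturbed into one with $Xf>0>Yf$, from which two solutions start.

Now let $U$ be a $\s$-block all of whose points are unilateral, and consider the following conditions.
\begin{itemize}
\item[($S$)] Every tangency in $U$ is simple.
\item[($T$)] Every half-orbit of $F_Z$ contained in $U$ converges to a zero of $F_Z$ in $\s^s$ that is a hyperbolic sink or source.
\item[($G$)] Let $q_1,\dots,q_r$ be the tangency points on a sliding arc in $U$, of orders $k_1,\dots,k_r$. Let $A_j$ be the manifold of tangencies of order $k_j$ through $q_j$. Then the spaces $T_{q_j}A_j$, carried by the flow of $F_Z$ to a common transversal in $\s$, are in general position: their intersection has codimension $\sum(k_j-1)$.
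\end{itemize}

\begin{thmC}[Semi-Local Stability]
If ($S$), ($T$) and ($G$) hold, then $Z$ is semi-locally structurally stable at $U$. Among the systems in $\Omega_u$ that satisfy ($T$) at every block, which form an open set, conditions ($S$) and ($G$) hold at every block on an open and dense subset.
\end{thmC}

\section{Straightening the Sliding Dynamics}

\subsection{Reduction to a Small Drift}\label{scale}

Let $p$ be as in Theorem A, and use the chart of Lemma \ref{chart}. Put $d=n-2$ and $\kappa=-\sigma$. For $v=(v_1,\dots,v_d)$, let $\pi v=(v_1,\dots,v_{k-1})$, let $\pi^\perp v$ be the remaining coordinates, and set
\[
Q(\zeta,v)=\sum_{i=1}^{k-1}v_i\zeta^i,\qquad P(\zeta,v)=2+\kappa\zeta^{k+1}+Q(\zeta,v).
\]
Both depend only on $\pi v$. Since $Yf(p)>0$, near $p$ we can write
\[
Y=Y^t\p_t+c\,(\p_s+w\cdot\p_b),\qquad c>0.
\]
We call $w=w(t,s,b)\in\R^d$ the \textbf{drift}.

Let $e_i=k+1-i$ for $i<k$ and $e_i=1$ for $i\geq k$. For small $\eta>0$, substitute
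\[
t\to\eta t,\qquad s\to\eta^{k+1}(s-2),\qquad b_i\to\eta^{e_i}b_i .
\]
In the new coordinates $p=(0,2,0)$ and $M^+=\{s\geq P(t,b)\}$, and $w_i$ acquires the factor $\eta^{k+1-e_i}$. Multiply $w$ by a fixed bump function, equal to $1$ on $\{|t|\leq\frac12,\ |s-2|\leq\frac12,\ |b|\leq2\}$ and with compact support in $\{|t|<1,\ 1<s<3\}$. Then
\begin{equation}\label{small}
\|w_i\|_{C^1}=O(\eta^{k+1-e_i})=O(\eta),
\end{equation}
uniformly for systems close to $Z$. By \eqref{FZ}, where the bump function equals $1$ the sliding arcs are the integral curves of
\begin{equation}\label{slide}
\p_t+\frac{P_t}{1-Q(t,w)}\,(\p_s+w\cdot\p_b)
\end{equation}
in $\{s=P,\ P_t\geq0\}$. Here $P_t$ is the derivative of $P$ in its first variable.

In the rest of this section $w$ is any smooth function supported in $\{|t|<1,\ 1<s<3\}$ with $\|w\|_{C^1}\leq\e$, and we put $w(-\infty,s,b)=0$. Constants $C$ depend only on $k$ and $d$, and $\e$ is small enough in terms of them.

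\subsection{A Fixed Point Problem}

Along an $X$-arc, $(s,b)$ is constant. Along a sliding arc, $s$ increases and $db/ds=w$. So on every trajectory $db/ds$ equals the drift at the right end of the current maximal $X$-arc, and the final value $y$ of $b$ is a first integral. We construct its level sets directly, and for complex $t$.

Let $\B=\{y\in\R^d:|y|<1/(8k)\}$. We call its points \textbf{labels}. Let $D=\{|\zeta|\leq3\}$, and note that $|P(\cdot,y)|>4$ outside $D$. Let $\mathcal F_y$ be the complete metric space of continuous functions $G:\C\to\C$ equal to $P(\cdot,y)$ outside $D$.

For $G\in\mathcal F_y$, let $r_G(\zeta,s)$ be the supremum of the real points in the component of $\{|G|<s\}$ that contains $\zeta$. Put $r_G=-\infty$ if there are no such points, in particular if $s\leq|G(\zeta)|$. This function is nondecreasing in $s$. Define $\beta(\zeta,s)\in\R^d$ by
\begin{equation}\label{ode}
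\p_s\beta=w\big(r_G(\zeta,s),s,\beta\big),\qquad \beta(\zeta,s)=y\quad\text{for }s\geq3,
\end{equation}
and put
\[
\Gamma(\zeta)=\beta(\zeta,1)=\beta(\zeta,|G(\zeta)|).
\]
Then $|\beta-y|\leq2\e$, and $\Gamma=y$ wherever $|G|\geq3$. We shall often use the following consequence of \eqref{ode}:
\begin{equation}\label{merge}
\text{if $\zeta$ and $\wt\zeta$ are joined by a path on which $|G|\leq s$, then }\beta(\zeta,\rho)=\beta(\wt\zeta,\rho)\text{ for }\rho\geq s.
\end{equation}

\begin{lem}\label{basic}
Let $G\in\mathcal F_y$ and $\wt G\in\mathcal F_{\wt y}$. Suppose that either
\begin{itemize}
\item[(a)] $\zeta=\wt\zeta$ and $\delta=\max_D|G-\wt G|$, or
\item[(b)] $G=\wt G$, $y=\wt y$ and $\delta=\diam G([\zeta,\wt\zeta])$.
\end{itemize}
Then, for all $s$ and all $i$,
\[
\big|(\beta_i(\zeta,s)-y_i)-(\wt\beta_i(\wt\zeta,s)-\wt y_i)\big|\leq C\|w_i\|_{C^1}\,(\delta+|y-\wt y|).
\]
\end{lem}

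\begin{proof}
For real $t$, take the infimum of $\max|G|$ over all paths from $\zeta$ to the half-line $(t,\infty)$, and let $m(t)$ be the smaller of this number and $3$. Define $\wt m$ in the same way from $\wt G$ and $\wt\zeta$. Then $|m-\wt m|\leq\delta$. In case (a) this holds because the relevant paths lie in $D$. In case (b) one adds the segment $[\zeta,\wt\zeta]$ to the path.

For $s\leq3$ we have $r_G(\zeta,s)>t$ if and only if $m(t)<s$. Therefore
\[
w\big(r_G(\zeta,s),s,b\big)=\int_{-1}^1\mathbf 1_{\{m(t)<s\}}\,\p_tw(t,s,b)\,dt .
\]
Consequently, replacing $r_G$ by $r_{\wt G}$ changes the $i$-th component of the right side of \eqref{ode} by a function whose integral in $s$ is at most $2\|w_i\|_{C^1}\delta$ in absolute value. Gronwall's inequality gives $|\beta-\wt\beta|\leq C(\delta+|y-\wt y|)$. Inserting this in the $i$-th equation gives the claim.
\end{proof}

\begin{lem}\label{fixed}
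For each $y\in\B$ there is a unique $G_y\in\mathcal F_y$ such that
\begin{equation}\label{fix}
G_y(\zeta)=P(\zeta,\Gamma_y(\zeta)),
\end{equation}
where $\beta_y$ and $\Gamma_y$ are defined from $G_y$. It commutes with complex conjugation and is positive on $[-1,1]$. The functions $G_y$ and $\beta_y$ are continuous in all their variables and in $w$, and
\begin{equation}\label{lip}
\big|(\beta_y-y)_i-(\beta_{\wt y}-\wt y)_i\big|\leq C\|w_i\|_{C^1}|y-\wt y|.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{basic}(b), $G\mapsto P(\cdot,\Gamma)$ maps $\mathcal F_y$ to itself. By part (a) it is a contraction with constant $C\e$. Symmetry follows from uniqueness, and positivity from $|\Gamma_y|\leq|y|+2\e$. Part (a) also gives
\[
\max_D|G_y-G_{\wt y}|\leq C|y-\wt y|+C\e\max_D|G_y-G_{\wt y}|.
\]
So $\max_D|G_y-G_{\wt y}|\leq C|y-\wt y|$, and \eqref{lip} follows. Finally, for fixed $G$ the solution of \eqref{ode} depends continuously on $w$, and hence so does the fixed point.
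\end{proof}

\subsection{The Straightening Map}

\begin{lem}\label{straight}
For each $y\in\B$ there are unique $\lambda>0$, $a\in\R^{k-1}$ and a quasiconformal homeomorphism $\theta$ of $\C$, with $\theta(\zeta)=\lambda^{-1/(k+1)}\zeta+O(1/\zeta)$ at infinity, such that
\[
G_y(\zeta)=\lambda\,P(\theta(\zeta),a).
\]
The map $\theta$ commutes with conjugation and is increasing on $\R$. The triple $(\lambda,a,\theta)$ depends continuously on $(y,w)$, and
\[
|\lambda-1|+|a-\pi y|+\max_D|\theta-\mathrm{id}|\leq C\e .
\]
\end{lem}

\begin{proof}
Write $G=G_y$ and $\Gamma=\Gamma_y$. For a segment $I$, Lemma \ref{basic}(b) gives $\diam\Gamma(I)\leq C\e\diam G(I)$. If $I\subset D$, then \eqref{fix} gives $\diam G(I)\leq C|I|+C\e\diam G(I)$. So $G$ and $\Gamma$ are locally Lipschitz, and their differentials satisfy $\|d\Gamma\|\leq C\e\|dG\|$ almost everywhere. Since $P$ is holomorphic in $\zeta$,
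\[
|\bar\p G|=|Q(\zeta,\bar\p\Gamma)|\leq C\e\,(|\p G|+|\bar\p G|)\quad\text{in }D,
\]
while $\bar\p G=0$ outside $D$. Thus $\bar\p G=\mu\,\p G$ with $\mu$ supported in $D$, symmetric under conjugation, and $\|\mu\|_\infty\leq C\e$.

By (Q1) and (Q2), $G=\Pi_0\circ\varphi^\mu$ with $\Pi_0$ entire, and $\varphi^\mu$ commutes with conjugation. The expansions at infinity show that $\Pi_0(u)=\kappa u^{k+1}+\sum_{i<k}c_iu^i$, with real $c_i$. By (Q3), $|\varphi^\mu-\mathrm{id}|\leq C\e$. Comparing $\Pi_0\circ\varphi^\mu$ with $P(\cdot,y)$ on $\p D$ gives $c_0=2+O(\e)$ and $c_i=y_i+O(\e)$ for $i\geq1$. Now take
\[
\lambda=c_0/2,\qquad\theta=\lambda^{-1/(k+1)}\varphi^\mu,\qquad a_i=\lambda^{i/(k+1)-1}c_i .
\]

If there are two factorizations, then $\wt\theta\circ\theta^{-1}$ is holomorphic off a finite set, hence affine. By the normalization it is multiplication by $(\lambda/\wt\lambda)^{1/(k+1)}$. The constant terms give $\lambda=\wt\lambda$, and uniqueness follows. Continuity follows from uniqueness, the compactness in (Q1), and the continuity of $G_y$.
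\end{proof}

We write $\lambda(y)$, $a(y)$ and $\theta_y$. The next lemma is the heart of the proof.

\begin{lem}\label{inj}
If $a(y)=a(\wt y)$, then $|\pi(y-\wt y)|\leq C\e\,|\pi^\perp(y-\wt y)|$.
\end{lem}

\begin{proof}
Let $\Pi=P(\cdot,a(y))$ and $D'=\{|u|\leq4\}$, so that $|\Pi|>4$ outside $D'$. Put $\tau=\theta_y^{-1}$, $\nu=\lambda^{1/(k+1)}$ and $g=\Gamma_y\circ\tau$. Then
\begin{equation}\label{model}
\lambda\Pi(u)=P(\tau(u),g(u)).
\end{equation}
The Beltrami coefficient $\mu$ of $\tau$ is supported in $D'$, has norm at most $C\e$, and $\tau=\nu\varphi^\mu$. Tildes denote the same objects for $\wt y$; the polynomial $\Pi$ is common to both. Set
\[
E=|\lambda-\wt\lambda|+|\pi(y-\wt y)|+\max_{D'}|\tau-\wt\tau|,\qquad E^\perp=|\pi^\perp(y-\wt y)| .
\]

\emph{Step 1: $E\leq C\|\mu-\wt\mu\|_\infty$.} On $\p D'$ we have $g=y$. Dividing \eqref{model} by $\lambda$ gives
\[
\Pi=\kappa(\varphi^\mu)^{k+1}+\sum_{i=1}^{k-1}y_i\nu^{i-k-1}(\varphi^\mu)^i+\frac2\lambda\qquad\text{on }\p D' .
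\]
Subtract the same identity for $\wt y$ and use (Q3). We find that the polynomial whose coefficients are the differences of the numbers $2/\lambda$ and $y_i\nu^{i-k-1}$ is bounded by $C\|\mu-\wt\mu\|_\infty$ on $\varphi^\mu(\p D')$. This curve is uniformly close to $\p D'$, so the coefficients obey the same bound. This controls $|\lambda-\wt\lambda|$ and $|\pi(y-\wt y)|$. Another use of (Q3) controls $\tau-\wt\tau$.

\emph{Step 2: the differential of $g$.} Let $e(u,\rho)=r_\Pi(u,\rho)$, defined by the same rule as $r_G$. It is the same function for both labels. Since $\tau$ is a homeomorphism that preserves $\R$ and its order,
\[
r_{G_y}(\tau(u),\lambda\rho)=\tau(e(u,\rho)),
\]
where $\tau(-\infty)=-\infty$. Hence $\gamma(u,\rho)=\beta_y(\tau(u),\lambda\rho)$ satisfies
\begin{equation}\label{ode2}
\p_\rho\gamma=\lambda\,w\big(\tau(e(u,\rho)),\lambda\rho,\gamma\big),\qquad\gamma(u,4)=y,
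\end{equation}
and $g(u)=\gamma(u,|\Pi(u)|)$. For $\rho\leq4$ we have $e\in D'\cup\{-\infty\}$, so Gronwall's inequality gives
\begin{equation}\label{gg}
|g-\wt g|\leq C(E+E^\perp).
\end{equation}

We claim that for almost every $u$
\begin{equation}\label{dg}
dg=\lambda\,v\,d|\Pi|,\qquad v(u)=w\big(\tau(e_+(u)),\lambda|\Pi(u)|,g(u)\big),
\end{equation}
where $e_+(u)$ is the limit of $e(u,\rho)$ as $\rho\downarrow|\Pi(u)|$. A point with $\Pi\,\Pi'\neq0$ has a compact neighborhood that $\Pi$ maps bijectively onto a polar rectangle. Let $u_*$ minimize $|\Pi|$ in this neighborhood. Every $u$ in it is joined to $u_*$ by a path on which $|\Pi|\leq|\Pi(u)|$. So $e(u,\rho)=e(u_*,\rho)$ for $\rho>|\Pi(u)|$, and $g(u)=\gamma(u_*,|\Pi(u)|)$. The monotone function $e(u_*,\cdot)$ is continuous outside a countable set, and at its points of continuity \eqref{ode2} holds in the classical sense. The exceptional values of $|\Pi(u)|$ correspond to a null set of points $u$. This proves \eqref{dg}.

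\emph{Step 3: the Beltrami coefficient.} Put $q=Q(\tau,v)$ and $\omega=\Pi/|\Pi|$. Differentiating \eqref{model} with the help of \eqref{dg}, we obtain almost everywhere
\[
P_t(\tau,g)\,\p\tau=\lambda\Pi'\Big(1-\frac{q\bar\omega}2\Big),\qquad P_t(\tau,g)\,\bar\p\tau=-\lambda\overline{\Pi'}\,\frac{q\omega}2 .
\]
Therefore
\[
\mu=-\frac{\overline{\Pi'}}{\Pi'}\cdot\frac{q\,\omega}{2-q\bar\omega}.
\]
In this formula only $q$ depends on the label. Where $|\Pi|\geq4$ we have $q=\wt q=0$. Elsewhere $|q|,|\wt q|\leq C\e$, and \eqref{gg} and \eqref{dg} give $|q-\wt q|\leq C\e(E+E^\perp)$. Hence $\|\mu-\wt\mu\|_\infty\leq C\e(E+E^\perp)$. With Step 1 this yields $E\leq C\e(E+E^\perp)$, and so $E\leq C\e E^\perp$.
\end{proof}

\subsection{Return to Real Time}

On $\R^2\times\B$ define
\[
\Psi(t,s,y)=(t,s,\beta_y(t,s)),\qquad\Phi(t,s,y)=\big(\theta_y(t),\,s/\lambda(y),\,a(y),\,\pi^\perp y\big).
\]
Both maps are continuous. The first is injective by \eqref{lip} and the second by Lemma \ref{inj}. By invariance of domain they are open embeddings, and they depend continuously on $w$.

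By Lemma \ref{straight}, $G_y$ is piecewise strictly monotone on $\R$. We call its closed maximal intervals of monotonicity in $[-1,1]$ \textbf{laps}. Put
\[
\ell_y(t)=\Psi(t,G_y(t),y)=(t,G_y(t),\Gamma_y(t)),\qquad|t|\leq1 .
\]

\begin{lem}\label{real}
In the region $|t|<1$, the map $\Psi$ identifies
\begin{itemize}
\item[(i)] $\{s\geq G_y(t)\}$ with $M^+$, and $\{s=G_y(t)\}$ with $\s$;
\item[(ii)] the segments in $\{s\geq G_y(t)\}$ on which $s$ and $y$ are constant with the $X$-arcs;
\item[(iii)] the increasing pieces of the graphs of the $G_y$ with the integral curves of \eqref{slide} in $\{s=P,\ P_t\geq0\}$.
\end{itemize}
\end{lem}

\begin{proof}
For any real $t_1$ and $|t|\leq1$, the function
\begin{equation}\label{mono}
\rho\longmapsto\rho-P(t,\beta_y(t_1,\rho))
\end{equation}
is strictly increasing, since its derivative is $1-Q(t,w)\geq\frac12$. For $t_1=t$ it vanishes at $\rho=G_y(t)$, by \eqref{fix}. This proves (i).

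If $G_y\leq s$ on $[t_1,t_2]$, then $\beta_y(\cdot,s)$ is constant there by \eqref{merge}. So the segments in (ii) are mapped to $X$-arcs. Conversely, suppose that such a segment cannot be prolonged beyond $t_2$. For $t$ slightly larger than $t_2$, put $s'=G_y(t)>s$. Then $G_y\leq s'$ on $[t_1,t]$, so $\beta_y(t_1,s')=\Gamma_y(t)$, and \eqref{mono} vanishes at $s'$. Hence it is negative at $s$, which says that the orbit of $X$ leaves $M^+$ at $t_2$ as well. This proves (ii).

For (iii), note first that a component of $\{|G_y|<s\}$ meets $\R$ in an interval or not at all. Indeed, by Lemma \ref{straight} we may replace $G_y$ by a real polynomial. Given a path in the component between two real points, fold it into the upper half-plane. Together with its mirror image it surrounds the segment between the two points, and the maximum principle applies.

Let $t_*$ be the point of a lap at which $G_y$ is smallest. By \eqref{merge}, $\Gamma_y(t)=\beta_y(t_*,G_y(t))$ on the lap. So $|\Gamma_y'|\leq C\e|G_y'|$ almost everywhere, and \eqref{fix} gives
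\[
G_y'=P_t+Q(t,\Gamma_y').
\]
It follows that $P_t\leq0$ along $\ell_y$ on decreasing laps, and $P_t\geq0$ on increasing laps. In the interior of an increasing lap, the preceding paragraph shows that $r_{G_y}(t_*,G_y(t))=t$. Thus $\Gamma_y'=w(\ell_y)G_y'$ and $G_y'=P_t/(1-Q(t,w))$, so $\ell_y$ is an integral curve of \eqref{slide} there.

Conversely, take an integral curve of \eqref{slide} in $\s$ on which $P_t\geq0$. The zeros of $P_t$ on it are isolated. In fact, the $j$-th derivative of $P_t$ along \eqref{slide} equals $\p_t^{j+1}P$ modulo $\p_tP,\dots,\p_t^jP$, and $\p_t^{k+1}P\neq0$. A point with $P_t>0$ lies in the interior of an increasing lap. So, by uniqueness for \eqref{slide}, the label is locally constant near such a point. By continuity it is constant on the whole curve, along which $s$ increases.
\end{proof}

\begin{lem}\label{center}
\begin{itemize}
\item[(i)] The point $(0,2,0)$ equals $\ell_{y_0}(0)$ for a label $y_0$ with $a(y_0)=0$, $\lambda(y_0)=1$ and $\theta_{y_0}(0)=0$. Along $\ell_{y_0}$, the sign of $P_t$ is that of $\kappa t^k$.
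\item[(ii)] If a second drift $\wt w$ agrees with $w$ on the curve $\ell_y$, then $G_y$, $\beta_y$, $\lambda(y)$, $a(y)$ and $\theta_y$ are the same for both drifts.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{lip} and the contraction principle, $\beta_{y_0}(0,2)=0$ for some $|y_0|\leq2\e$. By Lemma \ref{real}(i), $G=G_{y_0}$ satisfies $G(0)=2$, and $\Gamma(0)=0$. Let $K(\rho)=\max_{|\zeta|\leq\rho}|G-2|$ for $\rho\leq1$. Lemma \ref{basic}(b) gives $|\Gamma(\zeta)|\leq C\e K(|\zeta|)$, and then \eqref{fix} gives $K(\rho)\leq2\rho^{k+1}$. Hence
\[
|\Gamma(\zeta)|\leq C\e|\zeta|^{k+1},\qquad G(\zeta)-2=\kappa\zeta^{k+1}(1+O(\e)),\qquad|\zeta|\leq1 .
\]
The first estimate gives the sign of $P_t$. The second shows that $G$ has local degree $k+1$ at $0$. So $P(u,a)-P(\theta(0),a)=\kappa(u-\theta(0))^{k+1}$. Since there is no term in $u^k$, we get $\theta(0)=0$ and $a=0$, and then $\lambda=1$.

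(ii) Let $r=r_{G_y}(\zeta,s)$. If $|r|\geq1$, both drifts vanish in \eqref{ode}. Otherwise $G_y(r)=s$. For each $\rho>s$ the points $\zeta$ and $r$ lie in one component of $\{|G_y|<\rho\}$, so $\beta_y(\zeta,s)=\Gamma_y(r)$. Thus \eqref{ode} evaluates the drift only on $\ell_y$. The same functions therefore solve \eqref{ode} and \eqref{fix} for $\wt w$, and the solution is unique.
\end{proof}

\section{Proof of Theorem A}

Choose $\eta$ in Section \ref{scale} so small that Section 5 applies to $Z$ and to all nearby systems. Let
\[
\mathcal W=\{|t|<\tfrac12,\ |s-2|<\tfrac12\}\times\B .
\]
The set $\Psi(\mathcal W)$ is a neighborhood of $p$ on which the bump function equals $1$. Put $H=\Phi\circ\Psi^{-1}$ there.

Let $Z_*$ be the system with $X=\p_t$, $Y=\p_s$ and $M^+=\{s\geq P(t,b)\}$. Its $X$-arcs are the segments parallel to the $t$-axis in $M^+$, and its sliding arcs are the increasing pieces of the graphs of the polynomials $P(\cdot,b)$. By Lemma \ref{straight}, $\Phi$ carries the graph and the epigraph of $G_y$ to those of $P(\cdot,a(y))$. It preserves horizontal segments and the order of $t$ and of $s$. So, by Lemma \ref{real}, $H$ carries $M^+$, $\s$, the $X$-arcs and the sliding arcs of $Z$ exactly to those of $Z_*$.

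By Lemma \ref{center}(i), $H(p)=(0,2,0)$ after a translation in $\pi^\perp b$, which is a symmetry of $Z_*$. Keep $H$ on $M^+$, and extend $H|_\s$ to $M^-$ along the flows of $Y$ and $\p_s$, which are transverse to $\s$. This is an equivalence between the germs of $Z$ and $Z_*$. The functions
\[
x_j=\frac{\p_t^{\,j-1}(s-P)}{(k+1)!},\qquad1\leq j\leq k+1,
\]
together with $\pi^\perp b$, are coordinates in which $Z_*$ is $N_{k,\sigma}$, up to a positive constant factor in $Y$.

For $Z'$ close to $Z$, the chart, the drift and the maps $\Psi$ and $\Phi$ depend continuously on $Z'$. So the corresponding map $H'$ tends to $H$ as $Z'\to Z$. Hence $(H')^{-1}\circ H$ is defined on a fixed neighborhood of $p$ and tends to the inclusion. This proves stability. The normal forms are pairwise inequivalent by Lemma \ref{type}. \qed

\begin{rem}\label{nonsmooth}
If $k\geq3$ and $\p_tw(p)\neq0$, no equivalence with $N_{k,\sigma}$ is a $C^1$ diffeomorphism. Arbitrarily near $p$ there is an $X$-arc that grazes $\s$ at $(t_1,s,b)$ and lands at $(t_2,s,b)$. Consider the $X$-arcs that land on the sliding arc ending at the first point, and those that land on the sliding arc starting at the second. On a section $t=\mathrm{const}$ slightly before $t_1$ they trace one curve, whose one-sided tangents at $(s,b)$ are $\p_s+w(t_j,s,b)\cdot\p_b$, $j=1,2$. So these arcs sweep a surface with a corner. In the normal form, every such surface is smooth.
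\end{rem}

\section{Proof of Theorem B}

Stability at a simple tangency is Theorem A. At the other elementary points it follows from Lemma \ref{extend}, together with the flow box theorem or the Hartman--Grobman theorem for $F_Z$. Once the converse is proved, the last statement of Theorem B is Proposition \ref{generic}.

Suppose then that $Z$ is stable at a unilateral point $p$. By Proposition \ref{generic}, the germ of $Z$ at $p$ is equivalent to a germ at an elementary point. We may shrink $O$ freely. For all $Z'$ close to $Z$, the set $h(O)$ contains a fixed neighborhood $O'$ of $p$.

Let $p\in\s^s$ be a zero of $F_Z$. It is then isolated, and each nearby sliding field has exactly one zero in $h(O)$, always of the same topological type. If $p$ were not hyperbolic, we could make it hyperbolic with two different stable dimensions. So $p$ is hyperbolic.

Now let $Xf(p)=0<Yf(p)$. Near an elementary point, $X$ has no zeros in the interior of $M^+$, and equivalences preserve this property. If $X(p)=0$, a small translation of $X$ would create such a zero in $O'$. So $X(p)\neq0$.

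\smallskip
\emph{The sets of a given type.} By Lemma \ref{chart}, we can choose $O$ so that $X$ on $O\cap M^+$ is topologically the field $(x_2,\dots,x_{j+1},\sigma,0,\dots,0)$ on a half-cube $\{x_1\geq0\}$, for some $j\geq0$. The same is then true of $X'$ on $h(O)\cap M^+$. Let $\mathcal E_i^\pm$ be the set of points of $\s\cap h(O)$ at which the germ of $X'$ on $M^+$ is topologically that of a simple point of type $(i,\pm1)$. By Lemma \ref{type}, in the cube this set is empty, or the subspace $\{x_1=\dots=x_{i+1}=0\}$, or an open half of that subspace. So, if it is nonempty and $i\leq n-2$:
\begin{itemize}
\item[(a)] $\mathcal E_i^\pm$ is connected and is not relatively compact in $h(O)$;
\item[(b)] its closure in $h(O)$ is a topological manifold of dimension $n-1-i$, possibly with boundary.
\end{itemize}

\emph{Reduction to a Morse point.} Assume that $p$ is not simple. Then there is a least $k\geq1$ such that $Xf,\dots,X^kf$ vanish at $p$ and $df,\dots,dX^kf$ are dependent at $p$. The $k$ independent forms $df,\dots,dX^{k-1}f$ annihilate $X(p)\neq0$, so $k\leq n-1$. Thus
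\[
T=\{f=\dots=X^{k-1}f=0\}
\]
is a manifold of dimension $n-k\geq1$ near $p$, and $g=X^kf|_T$ has a critical zero at $p$. The simple points of type $(k-1,\pm1)$ near $p$ are the points of $T$ where $\pm g>0$.

A small perturbation of $f$ near $p$ is turned into a perturbation of $Z$ by a diffeomorphism close to the identity, so we may perturb $f$. Take flow box coordinates centered at $p$, with $X=\p_t$. Adding to $f$ a homogeneous polynomial of degree $k+2$ does not change the $2$-jet of $T$, and it adds an arbitrary quadratic form to that of $g$. So we can make the critical zero of $g$ nondegenerate. By the transversality theorem, applied off $p$ with perturbations that are flat at $p$, we can also make all other tangencies near $p$ simple. Let $Z'$ be this perturbation and let $\iota$ be the index of $g$.

\smallskip
\emph{The contradiction.} Suppose that $0<\iota<n-k$. Near $p$, the closure of $\mathcal E_{k-1}^-$ is the cone $\{g\leq0\}$, whose link is homotopy equivalent to $S^{\iota-1}$. So its local homology at $p$ is nonzero in degree $\iota<n-k$. This contradicts (b).

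Suppose instead that $g$ is definite, say positive. Adding $-\delta t^k$ to $f$ changes the critical value of $g$ to $-k!\,\delta+O(\delta^2)$. For small $\delta>0$, the set $\{g<0\}$ then has a component which is a small ball, bounded by a regular level. This persists under a further perturbation that makes all points near $p$ elementary. Then $\mathcal E_{k-1}^-$ has a component that is relatively compact in $O'$, which contradicts (a). The negative definite case is symmetric. Hence $p$ is simple. \qed

\section{Proof of Theorem C}

The function $Yf-Xf$ does not vanish on $U$, and after reversing time we may assume that it is positive. By ($T$), $F_Z$ has finitely many zeros in $U$, all of them sinks or sources. Remove from $U$ small open balls around them, each bounded by a level sphere of a quadratic Lyapunov function, and call the result $U^\circ$. Every orbit of $F_Z$ leaves the compact set $U^\circ$ in both directions. This property, and the behavior in the balls, persist under perturbation. In particular the systems satisfying ($T$) at every block form an open set. For $Z'$ close to $Z$, we remove the same balls to define $U^\circ(Z')$.

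\subsection{Genericity}

Condition ($S$) is open and dense by Proposition \ref{generic}. Assume it. By \eqref{FZ}, $F_Z^j(Xf)$ equals $X^{j+1}f$ modulo $Xf,\dots,X^jf$ on $\s$, and similarly for $Y$. So the strata along which $F_Z$ is tangent to $\p U^\circ$ are the manifolds $A_j$. In the terminology of \cite{K}, $F_Z$ is a boundary generic traversing field on $U^\circ$, and ($G$) says that it is traversally generic. By \cite[Theorem 3.5]{K}, the traversally generic fields are open and dense among the traversing fields on a compact manifold with boundary. Every perturbation of $F_Z$ comes from one of $Z$ with the same block, and the blocks of nearby systems are carried to $U$ by diffeomorphisms close to the identity. This proves the second statement.

\subsection{Reduction to Perturbations with Small Support}

Assume ($S$), ($T$) and ($G$), and let $Z^1,Z^2$ be close to $Z$. An \textbf{admissible map} is a homeomorphism $U^\circ(Z^1)\to U^\circ(Z^2)$ that preserves the sliding arcs and each boundary sphere, together with extensions near the tangency sets as in Lemma \ref{extend}. Admissible maps can be composed.

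An admissible map extends over each removed ball by matching the times of the two sliding flows and sending the zero to the zero. By Lemma \ref{extend} it then extends to an equivalence near the block. So it is enough to find an admissible map from $Z$ to each nearby $Z'$.

\begin{prop}\label{frag}
For every $p\in U^\circ$ there are neighborhoods $B$ of $p$ in $M$ and $\mathcal V$ of $Z$ in $\Omega$ such that any two systems $Z^1,Z^2\in\mathcal V$ that agree outside $B$ are related by an admissible map.
\end{prop}

To deduce the theorem, cover $U^\circ$ by finitely many such sets $B_i$. Take smooth functions $\chi_i$ supported in them, with sum $1$ near $U^\circ$, and put
\[
Z_i=Z+(\chi_1+\dots+\chi_i)(Z'-Z).
\]
If $Z'$ is close enough to $Z$, the proposition applies to each pair $Z_{i-1},Z_i$. The last $Z_i$ equals $Z'$ near $U^\circ(Z')$. Composing the admissible maps proves Theorem C.

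\subsection{Proof of Proposition \ref{frag}}

Let $\ell$ be the maximal piece of orbit of $F_Z$ through $p$ in $U^\circ$. It is a compact arc or a point. Its ends are tangencies or lie on the boundary spheres, and it contains finitely many tangencies $q_1,\dots,q_r$, listed in order. At each $q_j$ take the charts of Lemma \ref{chart}, exchanging the two sides if it is $Y$ that is tangent. Choose their domains disjoint, and away from $p$ unless $p=q_j$. Rescale them with a common small $\eta$, so that Section 5 applies in each of these \emph{boxes} to all $Z'$ close to $Z$.

\smallskip
\emph{Threads.} For such a $Z'$, a \textbf{thread} is a curve in $\s$ near $\ell$ that follows a curve $\ell_y$, $|t|\leq\frac14$, in each box, and follows $F_{Z'}$ between the boxes and between a box and a sphere. If $\ell$ begins at $q_1$, the threads begin at $t=-\frac14$ in the first box; this is outside the block, by Lemma \ref{center}(i). The same applies at the other end. By Lemma \ref{real}, the threads fill a neighborhood of $\ell$ in $U^\circ(Z')$, and the sliding arcs there run along threads.

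Parametrize the threads by their label $x$ in the first box, or by their initial point if $r=0$. Let $x$ range over a small ball $\Delta$ centered at the parameter of $\ell$, and let $y^j(x)$ be the label in the $j$-th box. If $\Delta$ is small, all tangencies on these threads occur where $|t|<\frac1{16}$.

\smallskip
\emph{Simultaneous straightening.} In this paragraph we measure labels in the original units, that is, we multiply $y_i$ by $\eta^{e_i}$. In a box of order $k$ we have $e_i\leq k$. So \eqref{small} and \eqref{lip} show that $y\mapsto\Gamma_y(\pm\frac14)-y$ has Lipschitz constant $O(\eta^{k+1}\eta^{-k})=O(\eta)$.

Let $L_j$ be the derivative of the holonomy of $F_Z$ from the section $\{t=0\}$ of $\s$ at $q_1$ to the one at $q_j$, in the coordinates $b$. The sections $\{t=\pm\frac14\}$ tend to $\{t=0\}$ as $\eta\to0$. Therefore $y^j(x)-L_jx$ has arbitrarily small Lipschitz constant, provided that we take first $\eta$ small, and then $\Delta$ small and $Z'$ close to $Z$.

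In the $j$-th chart, $A_j=\s\cap\{t=0,\ \pi_jb=0\}$, where $\pi_j$ is the projection $\pi$ for the order $k_j$. So ($G$) says that $x\mapsto(\pi_1L_1x,\dots,\pi_rL_rx)$ is onto. Complete it to an isomorphism with a linear map $\Lambda$, and put
\[
\mathcal A_{Z'}(x)=\big(a^1(y^1(x)),\dots,a^r(y^r(x)),\Lambda x\big),
\]
where $a^j$ is the straightening map of the $j$-th box.

This map is injective. Indeed, suppose that $\mathcal A_{Z'}(x)=\mathcal A_{Z'}(\wt x)$. Since $e_i\geq2$ for $i<k_j$ and $e_i=1$ otherwise, Lemma \ref{inj} gives
\[
|\pi_j(y^j(x)-y^j(\wt x))|\leq C\eta\,|y^j(x)-y^j(\wt x)|
\]
in the original units. So each $|\pi_jL_j(x-\wt x)|$ is an arbitrarily small multiple of $|x-\wt x|$, while $\Lambda(x-\wt x)=0$. Hence $x=\wt x$. We now fix $\eta$ and $\Delta$. Then $\mathcal A_{Z'}$ is an open embedding of $\Delta$ that depends continuously on $Z'$.

\smallskip
\emph{Locality.} Take concentric balls $\Delta_0\Subset\Delta_1\Subset\Delta$. For $Z^1,Z^2$ close to $Z$, the embedding
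\[
\phi=\mathcal A_{Z^2}^{-1}\circ\mathcal A_{Z^1}
\]
is defined on $\overline{\Delta_1}$ and is close to the identity. Choose a neighborhood $W$ of $p$ so small that, for all systems close to $Z$, its closure misses the threads with $x\in\overline{\Delta_1}\setminus\Delta_0$, as well as the full curves $\ell_{y^j(x)}$ for these $x$. We also require that the points of the block in $W$ lie on threads with $x\in\Delta_0$.

Choose $B\subset W$ as in Lemma \ref{chart} if $p$ is a tangency, and disjoint from all the charts otherwise. Suppose that $Z^1=Z^2$ outside $B$. Then the two systems have the same charts and the same drifts along those curves. By Lemma \ref{center}(ii), all the objects attached to $x\in\overline{\Delta_1}\setminus\Delta_0$ are the same for both. So $\phi$ is the identity on that shell, and it is a homeomorphism of $\Delta_1$.

\smallskip
\emph{Construction of the homeomorphism.} Fix a box and $x\in\Delta_1$. Let $y_1$ be the label there of the thread $x$ of $Z^1$, and $y_2$ the label of the thread $\phi(x)$ of $Z^2$. Let $(\theta_1,\lambda_1)$ and $(\theta_2,\lambda_2)$ be given by Lemma \ref{straight} for these labels, and let $\Psi_1,\Psi_2$ be the maps $\Psi$ of the two systems. For $|t|\leq\frac18$ and $|s-2|<\frac38$, define
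\[
h\big(\Psi_1(t,s,y_1)\big)=\Psi_2\Big(\theta_2^{-1}(\theta_1(t)),\ \frac{\lambda_2}{\lambda_1}\,s,\ y_2\Big).
\]
By the choice of $\phi$, the two labels have the same value of $a$. So, by Lemmas \ref{straight} and \ref{real}, $h$ preserves $\s$, the side of the tangent field, the arcs of that field and the sliding arcs. It is an embedding close to the identity, and it is defined near all the tangencies on these threads.

The rest of the thread $x$ in $U^\circ(Z^1)$ consists of sliding arcs without tangencies. Each of them joins two consecutive boxes, a box and a sphere, or two spheres. Map it onto the corresponding arc of the thread $\phi(x)$, affinely in time, so as to match the values of $h$ at the ends that lie in boxes. These maps depend continuously on $x$.

For $x\notin\Delta_0$ all the maps just defined are the identity. Outside the threads with $x\in\Delta_1$, the sets $U^\circ(Z^1)$ and $U^\circ(Z^2)$ coincide, and the two systems agree near them. So $h$ extends by the identity to an admissible map. \qed

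\section{Closing Remarks and Further Directions}

Theorems A and B complete the local theory of structural stability for $\Omega_u$ in every dimension. Some restriction on $S_X\cap S_Y$ is needed for density, because of the unstable fold-fold points of \cite{T}. The classification of the stable points of $S_X\cap S_Y$ in dimension $n\geq4$ is not addressed here. Our construction uses the monotonicity of \eqref{mono}, which is lost when $Yf$ vanishes.

Condition ($T$) excludes saddles and periodic orbits of the sliding flow. We expect Theorem C to hold when the sliding flow is Morse--Smale and its invariant manifolds are in general position with the strata $A_j$, as in Percell's theorem for smooth flows on manifolds with boundary \cite{Pe}. A proof would require tubular families compatible with the straightening maps, and we have not constructed them.

Finally, the global problem involves trajectories that leave a $\s$-block and return after a long excursion. Lemma \ref{inj} shows that the fibers of the straightening map are Lipschitz and almost parallel to the strata, so that they can be intersected with transverse structures coming from far away. This is how it was used in Section 8, and it may also be useful for such returns.

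\end{document}
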